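\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{sthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof:\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\begin{document}
\title[A short proof of flexibility]
{A short proof of the flexibility of surface groups in simple Lie groups}
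\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I. Kim and P. Pansu proved that, in a classical simple Lie group, the only surface groups of high genus which no small deformation makes Zariski dense are the maximal ones in Hermitian groups of non tube type. We give a short proof, which involves no case analysis and does not use their flexibility criterion. It covers the exceptional groups as well, and requires a genus which is only linear in the dimension of the group.
\end{abstract}

\maketitle

\section{Introduction}

A representation of a free group can be perturbed one generator at a time, and two generic elements of a connected semisimple group generate a Zariski dense subgroup. A surface group has one relation, and this can be enough to trap all nearby representations in conjugates of a proper subgroup. D. Toledo discovered this in $SU(1,n)$, \cite{To}. The phenomenon is governed by a characteristic number.

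Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq 2$, and $\Gamma=\pi_1(\Sigma)$.

\begin{defi}
Let $X$ be an irreducible Hermitian symmetric space of noncompact type, scaled to have minimal curvature $-1$, with K\"ahler form $\Omega$. The {\em Toledo invariant} of an action $\phi$ of $\Gamma$ on $X$ by holomorphic isometries is $T(\phi)=\frac{1}{2\pi}\int_\Sigma f^*\Omega$, where $f:\tilde\Sigma\to X$ is any smooth equivariant map.
\end{defi}

The Milnor--Wood inequality, \cite{DT}, \cite{CO}, states that
\begin{equation}
\label{MW}
|T(\phi)|\leq (2g-2)\rank(X),
\end{equation}
and $\phi$ is called {\em maximal} when equality holds. Recall that $X$ is of {\em tube type} if it is biholomorphic to a tube $\br^N+iC$ over a proper open convex cone $C$. After work of Toledo, of L. Hern\'andez Lamoneda, \cite{HL}, and of S. Bradlow, O. Garc\'{\i}a-Prada and P. Gothen, \cite{BGG}, it was shown by M. Burger, A. Iozzi and A. Wienhard, \cite{BIW}, that every maximal action preserves a tube type subspace. So if $X$ is not of tube type, no deformation of a maximal action is Zariski dense. For classical groups and high genus, there is no other obstruction.

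\begin{thm}
\label{KP}
{\em (I. Kim, P. Pansu, \cite{KP2}).} Suppose that $G$ is a real form of $SL(n,\bc)$, $O(n,\bc)$ or $Sp(n,\bc)$, and that $g\geq 2\dim(G)^2$. If $\phi:\Gamma\to G$ is not a limit of Zariski dense homomorphisms, then $G$ is Hermitian of non tube type and $\phi$ is maximal. Moreover $\phi(\Gamma)$ can be conjugated into $S(U(p,p)\times U(q-p))$ if $G=SU(p,q)$, $p<q$, and into $SO^*(2n-2)\times SO(2)$ if $G=SO^*(2n)$, $n$ odd.
\end{thm}

The original proof starts from a flexibility criterion for reductive homomorphisms, which is the subject of a separate paper, \cite{KP1}. The criterion is then tested in each classical family, by classifying centralizers of reductive subgroups and applying the theory of tight homomorphisms, \cite{BIWt}.

\subsection{Results}

Let $G$ be a linear semisimple Lie group with finitely many components, with identity component $G^0$ and Lie algebra $\fg$. Say a subgroup is {\em Zariski dense} if the Zariski closure of its image in $\Aut(\fg)$ contains $\Ad(G^0)$. For a Zariski connected algebraic group this is the usual notion. For a group like $O(p,q)$ one cannot ask for more, since deformations do not change the homomorphism $\Gamma\to G/G^0$. Say $\phi:\Gamma\to G$ is {\em rigid} if it is not a limit of homomorphisms with Zariski dense image. This is an open condition on $\phi$.

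\begin{sthm}
\label{main}
Let $G$ be a linear semisimple Lie group of dimension $d$, with $c$ connected components. Assume that $g\geq 3d+c$.
\begin{enumerate}
\item If a rigid homomorphism $\Gamma\to G$ exists, then some simple factor of $\fg$ is Hermitian of non tube type.
\item If $\fg$ is simple, every rigid homomorphism $\Gamma\to G$ is maximal.
\end{enumerate}
\end{sthm}

This contains Theorem \ref{KP}, see subsection \ref{classical}. It also answers the question, raised in \cite{KP2}, whether that theorem holds for exceptional groups. We do not know how to dispense with the genus assumption.

\subsection{Scheme of proof}

There are three steps.
\begin{itemize}
\item If $\phi$ is rigid, the surface relation has no nearby solution once a few generators have been put in general position. Minimizing the error yields a Lagrange multiplier $z\in\fg$, fixed by $\Gamma$. The second derivative test shows that the symplectic action of $\Gamma$ on $\fg/\ker\ad z$ is nearly maximal.
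\item By (\ref{MW}), this remains true if $\phi$ is replaced with a Fuchsian action on a polydisk. A trace computation in $\mathfrak{sl}_2$-modules then exhibits the complex structure of $X$, and proves (1).
\item Statement (1), applied to the centralizer of $z$, reduces (2) to the case of a single scalar equation. This is settled by the Morse lemma.
\end{itemize}

No result of \cite{KP1} or \cite{KP2} is used. Neither are tightness, the quadraticity of singularities of $Hom(\Gamma,G)$, or a reduction to reductive homomorphisms. Besides standard Lie theory and (\ref{MW}), we quote the polydisk theorem, Meyer's signature formula and Goldman's description of the first two derivatives of the surface relation.

Several ideas are borrowed. Computing the second order obstruction by Meyer's formula is due to W. Goldman, \cite{G2}, and applying it to root spaces of the centralizer is the basis of \cite{KP1}. Lemma \ref{penalty} is a variant of the second order openness test of control theory, \cite[Chapter 20]{AS}, proved by penalization in the manner of \cite{Ar}. Testing maximality by a trace on a diagonal disk comes from \cite{BIWt}. The sign pattern found in Lemma \ref{odd} is akin to that of magical triples, \cite{BCGGO}, whose odd version has been related to non tube type groups by E. Hsiao, \cite{Hs}.

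\subsection{Plan of the paper}

Section \ref{toledo} states the background on Toledo invariants. Section \ref{criterion} contains the deformation theory and section \ref{structure} the Lie theory. They are combined in section \ref{proof}.

\section{Toledo invariants}
\label{toledo}

\subsection{Polydisks}

\begin{thm}
\label{poly}
{\em (Harish-Chandra, Moore, Kor\'anyi--Wolf, see \cite{Mo}, \cite{KW}, \cite{W}).} Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a simple Hermitian Lie algebra, whose symmetric space $X$ has rank $r$.
\begin{enumerate}
\item Relative to a Cartan subalgebra contained in $\fk$, there are strongly orthogonal roots $\gamma_1,\dots,\gamma_r$ whose $\mathfrak{sl}_2$-triples $(e_j,H_j,f_j)$ satisfy $e_j,f_j\in\fp_\bc$ and span the complexification of a subalgebra $\mathfrak{sl}(2,\br)^r\subset\fg$. Its orbit through the origin is a holomorphic, totally geodesic polydisk, with complex structure $\ad(iH/2)$, where $H=\sum_j H_j$.
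\item All holomorphic, totally geodesic polydisks of dimension $r$ in $X$ are conjugate, and their factors have curvature $-1$. In particular, a diagonal Fuchsian action on such a polydisk is maximal in $X$.
\item $X$ is of tube type if and only if all eigenvalues of $\ad H$ are even.
\end{enumerate}
\end{thm}

\subsection{Symplectic modules}

Let $\Gamma$ act linearly on a real symplectic vector space $(V,\omega)$ of dimension $2n$. The associated flat bundle over $\Sigma$ has a compatible complex structure, unique up to homotopy. Let $\deg V$ denote its first Chern number. It is additive under orthogonal sums and locally constant in the action. Under finite coverings it is multiplied by the number of sheets, as is $g-1$. For $Sp(2n,\br)$, inequality (\ref{MW}) reads
\begin{equation}
\label{MWsp}
|\deg V|\leq (g-1)n.
\end{equation}

\begin{thm}
{\em (W. Meyer, \cite{Me}).} The nondegenerate quadratic form $q_V(u)=\omega(u\smile u)[\Sigma]$ on $H^1(\Gamma,V)$ has signature $\pm 4\deg V$.
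\end{thm}

The Euler characteristic gives $\dim H^1(\Gamma,V)\geq 4(g-1)n$. Hence, if $q_V$ is semidefinite on a subspace of codimension at most $k$, then
\begin{equation}
\label{meyer}
|\deg V|\geq (g-1)n-k/2.
\end{equation}

\begin{defi}
Say a nonzero symplectic module $V$ is {\em maximal} if $|\deg V|=(g-1)n$, and {\em nearly maximal} if $|\deg V|>(g-1)(n-1)$.
\end{defi}

Near maximality passes to finite index subgroups of $\Gamma$ and, by (\ref{MWsp}), to nonzero orthogonal summands.

\begin{lemma}
\label{isotropic}
A nearly maximal module has no nonzero invariant isotropic subspace. In particular, it has no invariant line.
\end{lemma}

\begin{pf}
Let $U\subset V$ be invariant and isotropic. As a complex vector bundle, $V\cong(U\otimes\bc)\oplus U^\perp/U$. The first summand is isomorphic to its conjugate, so it has degree $0$. By (\ref{MWsp}) for $U^\perp/U$, we get $|\deg V|\leq(g-1)(n-\dim U)$.
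\end{pf}

\section{A necessary condition for rigidity}
\label{criterion}

In this section, $G$ and $g$ are as in Theorem \ref{main}. Given $\phi:\Gamma\to G$, let $\fz=\fz(\phi)$ be the space of $\Gamma$-invariant vectors in $\fg$. Write $x\cdot y$ for the Killing form, and $\fg^z$ for the centralizer of $z$. Each $z\in\fz$ defines a symplectic $\Gamma$-module
$$
V_z=\fg/\fg^z,\qquad \omega_z(x,y)=z\cdot[x,y].
$$
The map $\ad z$ identifies it, as a module, with $[z,\fg]=(\fg^z)^\perp$.

\subsection{The relation}

Let $s_1,\dots,s_{2g}$ be standard generators of $\Gamma$, with relator $R$. For small $x\in\fg^{2g}$, define a homomorphism $\phi_x$ on the free group by $\phi_x(s_j)=\exp(x_j)\phi(s_j)$, and put
$$
F(x)=\log\phi_x(R)\in\fg.
$$
The zeros of $F$ parametrize a neighborhood of $\phi$ in $Hom(\Gamma,G)$. By the Campbell--Hausdorff formula, $F$ depends only on the action of $\Gamma$ on $\fg$. Identify cocycles with their values on the generators. Then, see \cite{G1}, \cite{G2},
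\begin{gather}
\label{first}
\ker dF_0=Z^1(\Gamma,\fg),\qquad \operatorname{im} dF_0=\fz^\perp,\\
\label{second}
z\cdot d^2F_0(u,u)=\pm\, q_{V_z}(\bar u)\qquad\text{for } z\in\fz,\ u\in Z^1(\Gamma,\fg).
\end{gather}
Here $\bar u$ is the image of $u$ in $H^1(\Gamma,V_z)$, and the sign depends only on the orientation of $\Sigma$. In other words, the cokernel of $dF_0$ is $H^2(\Gamma,\fg)\cong\fz^*$, and the Hessian is the cup-square $[u\smile u]$.

\subsection{Two elementary lemmas}

The first one is well known.

\begin{lemma}
\label{pairs}
The pairs generating a Zariski dense subgroup are dense in $G^0\times G^0$.
\end{lemma}

\begin{pf}
We work in the adjoint group and perturb a given pair $(a,b)$. Move $a$ so that it becomes regular semisimple. Then move it within its maximal torus so that no nontrivial character kills it, which is possible by Baire's theorem. Now $\langle a\rangle$ is Zariski dense in this torus. The proper subalgebras of $\fg_\bc$ containing the corresponding Cartan subalgebra are sums of weight spaces. So they are finite in number, and none is an ideal. Move $b$ so that it normalizes none of them. Then the complexified Lie algebra of the Zariski closure of $\langle a,b\rangle$ can only be $\fg_\bc$.
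\end{pf}

\begin{lemma}
\label{penalty}
Let $B\subset\br^N$ be a closed ball centered at $0$, with $N\geq d$. Let $f_k:B\to\br^d$ be smooth maps without zeros, converging in $C^2$ to a map $f$ with $f(0)=0$. Then there are a nonzero linear form $\zeta$ on $\br^d$ and a subspace $E\subset\ker df_0$, of codimension $d$ in $\br^N$, such that
$$
\zeta\circ df_0=0\qquad\text{and}\qquad \zeta(d^2f_0(v,v))\geq 0\quad\text{for all } v\in E.
$$
\end{lemma}

\begin{pf}
Let $x_k$ minimize the smooth function $|f_k(x)|+|x|^4$ on $B$. Since $|x_k|^4\leq|f_k(0)|\to 0$, the point $x_k$ tends to $0$ and is eventually interior. Let $\zeta_k$ be the inner product with $f_k(x_k)/|f_k(x_k)|$. Choose a subspace $E_k\subset\ker(df_k)_{x_k}$ of codimension $d$ in $\br^N$. The first and second derivative tests give
$$
\zeta_k\circ(df_k)_{x_k}=O(|x_k|^3),\qquad
\zeta_k\big((d^2f_k)_{x_k}(v,v)\big)\geq-12|x_k|^2|v|^2\quad(v\in E_k).
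$$
Let $(\zeta,E)$ be the limit of a subsequence of $(\zeta_k,E_k)$.
\end{pf}

\subsection{The multiplier}

Say $z\in\fg$ is {\em elliptic} if $\ad z$ is semisimple with pure imaginary eigenvalues.

\begin{prop}
\label{multiplier}
If $\phi$ is rigid, there is a nonzero elliptic element $z\in\fz$ such that $V_z$ is nearly maximal.
\end{prop}

\begin{pf}
The image of $dF_0$ is the sum of the images of $2g$ partial differentials, one per generator. Some $d$ of them suffice to span it. There remain $2g-d\geq c+3$ generators. By the pigeonhole principle, four of these, which we label $s_1,\dots,s_4$, are such that $\phi(s_1s_2^{-1})$ and $\phi(s_3s_4^{-1})$ lie in $G^0$. By Lemma \ref{pairs}, there is a sequence $y_k\to0$ in $\fg^4$ such that $\phi_x$ has Zariski dense image whenever $(x_1,\dots,x_4)=y_k$.

Since $\phi$ is rigid, for large $k$ the maps $f_k=F(y_k,\cdot)$ have no zeros in some fixed ball of $\fg^{2g-4}$. Apply Lemma \ref{penalty}, and write $\zeta(x)=z\cdot x$. By the choice of $s_1,\dots,s_4$, the nonzero vector $z$ is orthogonal to the whole image of $dF_0$. So $z\in\fz$, by (\ref{first}). The subspace $E$ lies in $Z^1(\Gamma,\fg)$ and has codimension $5d$ in $\fg^{2g}$. Its image in $V_z^{2g}$ therefore lies in $Z^1(\Gamma,V_z)$ and has codimension at most $5d$. So its image in $H^1(\Gamma,V_z)$ has codimension at most $5d$ too, and $q_{V_z}$ is semidefinite there, by (\ref{second}). Since $5d/2<g-1$, inequality (\ref{meyer}) shows that $V_z$ is nearly maximal.

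Let $z_n$ and $z_h$ be the nilpotent and hyperbolic parts of $z$. They are fixed by $\Gamma$ and commute with $\fg^z$. For $y\in\fg^z$, the operator $\ad z_n\ad y$ is nilpotent, hence traceless. So $z_n$ is an invariant vector in $(\fg^z)^\perp\cong V_z$. The sum of the eigenspaces of $\ad z_h$ with positive eigenvalues is an invariant subalgebra, which is orthogonal to $z$ and meets $\fg^z$ trivially. So it embeds in $V_z$ as an isotropic subspace. Lemma \ref{isotropic} gives $z_n=z_h=0$.
\end{pf}

\begin{lemma}
\label{corank}
If $\phi$ is rigid and $\fz=\br z$, then $V_z$ is maximal.
\end{lemma}

\begin{pf}
By Proposition \ref{multiplier}, $z$ is nonzero and elliptic. So $\fg=\fg^z\oplus[z,\fg]$, and $Z^1(\Gamma,\fg)$ maps onto $H^1(\Gamma,V_z)$. Suppose that $q_{V_z}$ is indefinite. Then the Hessian of $z\cdot F$ has signature $(1,1)$ on some plane $\Pi\subset Z^1(\Gamma,\fg)$. By (\ref{first}), the condition $F\in\br z$ defines, transversally, a submanifold $M$ tangent to $Z^1(\Gamma,\fg)$ at $0$. On a surface in $M$ tangent to $\Pi$, the function $z\cdot F$ has a nondegenerate saddle point at $0$. By the Morse lemma, it has noncritical zeros $x$ arbitrarily close to $0$. At such a point, $F(x)=0$ and $dF_x$ is onto, so $\fz(\phi_x)=0$. Since $\phi_x$ is still rigid, this contradicts Proposition \ref{multiplier}. Thus $q_{V_z}$ is definite, and (\ref{meyer}) applies with $k=0$.
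\end{pf}

\section{Nearly maximal multipliers}
\label{structure}

No genus assumption is needed in this section. Recall that, in a connected linear semisimple group, the centralizer of an elliptic element $z$ is connected. Indeed, it retracts onto the centralizer of a torus in a compact connected group.

\begin{prop}
\label{herm}
Let $G$ be a connected simple Lie group with trivial center. Let $z\in\fg$ be a nonzero elliptic element, with centralizer $L$. Let $\phi:\Gamma\to L$ be such that $V_z$ is nearly maximal. Then
\begin{enumerate}
\item $G$ is Hermitian of non tube type;
\item the center of $\fl$ is $\br z$, and each simple factor of $\fl$ is compact or Hermitian of tube type;
\item if $V_z$ is maximal, so is $\phi:\Gamma\to G$.
\end{enumerate}
\end{prop}

We fix notation for the proof. Choose a Cartan involution $\theta$ which fixes $z$, with eigenspaces $\fk$ and $\fp$. Identify $V_z$ with $\fm=[z,\fg]$ through the projection, and let $2n$ be its dimension. Elements of $\fg_\bc$ act by $\ad$. The element $Z=-iz$ has real eigenvalues. Let $\fu$ be the sum of its eigenspaces with positive eigenvalues, so that
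$$
\fg_\bc=\bar\fu\oplus\fl_\bc\oplus\fu,\qquad \dim\fu=n,\qquad
\fu=\fu_\fk\oplus\fu_\fp,
$$
where $\fu_\fk=\fu\cap\fk_\bc$ and $\fu_\fp=\fu\cap\fp_\bc$.

Let $I$ be the complex structure on $\fm$ which equals $i$ on $\fu$. Like the Killing form, $\omega_z(x,Ix)=[z,x]\cdot Ix$ is positive on $\fm\cap\fp$ and negative on $\fm\cap\fk$. So $J=-\theta I$ is a complex structure compatible with $\omega_z$. It is invariant under the maximal compact subgroup $K_L$ of $L$, and $(\fm,J)\cong\fu_\fp\oplus\overline{\fu_\fk}$. The character by which $(\fk\cap\fl)_\bc$ acts on the determinant of $(\fm,J)$ is
$$
\ell(x)=\tr(x|\fu_\fp)-\tr(x|\fu_\fk)=\tr(-\theta x|\fu).
$$

\subsection{Comparison with a Fuchsian action}

By Chern--Weil theory, $\deg V_z$ is the integral over $\Sigma$ of the pull back, by an equivariant map, of an invariant $2$-form on $Y=L/K_L$. At the origin, this form is a nonzero constant times $\ell([x,y])$, for $x,y\in\fp\cap\fl$. Since $\ell$ kills commutators in $\fk\cap\fl$, only the irreducible Hermitian factors $Y_\alpha$ of $Y$ contribute. Thus there are constants $a_\alpha$ such that, for every homomorphism $\psi:\Gamma\to L$,
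\begin{equation}
\label{linear}
\deg_\psi V_z=\sum_\alpha a_\alpha T_\alpha(\psi),
\end{equation}
where $T_\alpha$ is the Toledo invariant in $Y_\alpha$. Choose the complex structures on the $Y_\alpha$ so that all $a_\alpha\geq0$.

Apply Theorem \ref{poly} to each $Y_\alpha$. We get a subalgebra $\mathfrak s\cong\mathfrak{sl}(2,\br)^r$ of $\fl$, where $r=\sum_\alpha\rank(Y_\alpha)$, with roots $\gamma_j$ and triples $(e_j,H_j,f_j)$. Put $H=\sum_jH_j$. Note that $r\geq1$, since $\deg_\phi V_z\neq0$. The diagonal of $\mathfrak s$ integrates to a homomorphism $SL(2,\br)\to L$. Let $\phi_0:\Gamma\to L$ be its composition with a Fuchsian representation of positive Toledo invariant.

\begin{lemma}
\label{model}
After possibly changing the signs of all the $H_j$ at once,
$$
|\deg_\phi V_z|\leq\deg_{\phi_0}V_z=(g-1)\ell(H).
$$
In particular, $\ell(H)\geq n$.
\end{lemma}

\begin{pf}
By (\ref{MW}), $|T_\alpha(\phi)|\leq(2g-2)\rank(Y_\alpha)=T_\alpha(\phi_0)$, so the inequality follows from (\ref{linear}). A Fuchsian flat $SL(2,\br)$-bundle reduces to an $SO(2)$-bundle of Euler number $\pm(g-1)$, and $iH$ is the image of the standard generator of $\mathfrak{so}(2)$. Hence $\deg_{\phi_0}V_z=\pm(g-1)\ell(H)$. Exchanging $e_j$ and $f_j$ for all $j$ changes the sign. Finally, $\ell(H)$ is an integer, and it exceeds $n-1$ by near maximality.
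\end{pf}

\subsection{A trace computation}

Let $S^k$ be the irreducible $\mathfrak{sl}(2,\bc)$-module of dimension $k+1$.

\begin{lemma}
\label{odd}
We have $\ell(H)=n$. Under $\mathfrak s_\bc$, the space $\fu$ is a direct sum of $\theta$-stable irreducible modules. Each is a module $S^k$ for a single factor of $\mathfrak s_\bc$, with $k$ odd and with highest weight vector in $\fp_\bc$.
\end{lemma}

\begin{pf}
The involution $\theta$ fixes $H_j$ and changes the signs of $e_j$ and $f_j$. So we may choose a basis of highest weight vectors which are eigenvectors of $\theta$. This splits $\fu$ into modules $W=S^{k_1}\otimes\dots\otimes S^{k_r}$, on which $\theta=\epsilon\,\theta_1\otimes\dots\otimes\theta_r$. Here $\epsilon=\pm1$, and $\theta_j=\mathrm{diag}(1,-1,1,\dots)$ in the basis where $H_j=\mathrm{diag}(k_j,k_j-2,\dots,-k_j)$. On $S^{k_j}$,
$$
(\tr\theta_j,\ \tr\theta_jH_j)=
\begin{cases}
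(1,\,0)&\text{if $k_j$ is even},\\
(0,\,k_j+1)&\text{if $k_j$ is odd}.
\end{cases}
$$
Therefore
$$
\tr(-\theta H|W)=-\epsilon\sum_j\tr(\theta_jH_j)\prod_{m\neq j}\tr\theta_m
$$
vanishes unless exactly one $k_j$ is odd, in which case it equals $-\epsilon(k_j+1)$. So it is at most $\dim W$, with equality only if $\epsilon=-1$, one $k_j$ is odd and the others are $0$. Since $\ell(H)\geq\dim\fu$, equality holds for every $W$.
\end{pf}

\begin{lemma}
\label{grading}
The center of $\fl$ is $\br z$, and $\fl_\bc=[\fu,\bar\fu]$. After multiplying $z$ by a positive number, $Z=1$ and $H=-\theta$ on $\fu$.
\end{lemma}

\begin{pf}
The algebra $\fg_\bc$ is simple. Otherwise $\fg$, and hence $\fl$, would be a complex Lie algebra, and we would have $r=0$. Split $\fm_\bc=\fu\oplus\bar\fu$ into weight spaces $\fg_\lambda$ under the center of $\fl$. The zero weight space in $\fg_\bc$ is $\fl_\bc$. By Lemma \ref{odd}, the eigenvalues of $H$ on $\fm_\bc$ are odd, so those on $[\fg_\lambda,\fg_\mu]$ are even. Thus $[\fg_\lambda,\fg_\mu]=0$ unless $\lambda+\mu=0$. It follows that $\fg_{-\lambda}\oplus[\fg_\lambda,\fg_{-\lambda}]\oplus\fg_\lambda$ is an ideal, so it equals $\fg_\bc$. Hence $\fu$ is a single weight space, $\fl_\bc=[\fu,\bar\fu]$, and the center of $\fl$ is one-dimensional. Rescale $z$ so that $Z=1$ on $\fu$.

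It remains to show that $k=1$ in Lemma \ref{odd}. Complete the Cartan subalgebras used in the Hermitian factors to a Cartan subalgebra of $\fl$. It is a Cartan subalgebra of $\fg$, and $\gamma_j$ is a root with coroot $H_j$. If some $k\geq3$, there is a root $\beta$ with $\beta(Z)=1$ and $\beta(H_j)=k$ for some $j$. Its reflection $\beta'=\beta-k\gamma_j$ is a root with $\beta'(Z)=1$, and
$$
\beta'(\beta^\vee)=2-k\,\gamma_j(\beta^\vee)\leq2-k<0.
$$
So $\beta+\beta'$ is a root. It takes the value $2$ on $Z$, which is impossible.
\end{pf}

\subsection{Proof of Proposition \ref{herm}}

Put $D=(H+Z)/2\in i\fk$. By Lemma \ref{grading}, $D$ acts as $1$ on $\fu_\fp$, as $-1$ on $\overline{\fu_\fp}$, and as $0$ on $\fu_\fk$ and $\overline{\fu_\fk}$. Moreover,
$$
(\fl\cap\fk)_\bc=[\fu_\fk,\overline{\fu_\fk}]+[\fu_\fp,\overline{\fu_\fp}],\qquad
(\fl\cap\fp)_\bc=[\fu_\fp,\overline{\fu_\fk}]+[\fu_\fk,\overline{\fu_\fp}].
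$$
So $D$ acts as $0$ on $\fk_\bc$ and with eigenvalues $\pm1$ on $\fp_\bc$. Thus $\ad(iD)$ is an invariant complex structure on the symmetric space $X$ of $G$, and $G$ is Hermitian.

On $\fl_\bc$ we have $\ad H=2\ad D$. So the eigenvalues of $H$ there are even, and they are nonzero on $(\fl\cap\fp)_\bc$. Since $H$ centralizes the non Hermitian factors of $\fl$, these are compact. The Hermitian ones are of tube type, by Theorem \ref{poly}(3). This proves (2), and shows that $Y=\prod_\alpha Y_\alpha$.

The diagonal of $\mathfrak s$ contains an element $A\in\fp$ which is conjugate to $H$ under $SL(2,\bc)$. Like $H$, it acts invertibly on $\fm_\bc$. So a maximal abelian subspace of $\fp$ containing $A$ lies in $\fl$, and $\rank(X)=\rank(Y)=r$. The polydisk defined by $\mathfrak s$ is holomorphic in $X$, with complex structure $\ad(iD)=\ad(iH/2)$. By Theorem \ref{poly}(2), it is conjugate to the standard polydisk of $X$, our $H$ is conjugate to the standard one, and $\phi_0$ is maximal in $G$. Since $H$ has odd eigenvalues on $\fu$, the space $X$ is not of tube type. This proves (1).

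Now assume that $V_z$ is maximal for $\phi$. Then equality holds in Lemma \ref{model}. By Lemmas \ref{odd} and \ref{grading},
$$
\ell([e_j,f_j])=\tr(HH_j|\fu)=\tr(H_j^2|\fu)>0.
$$
Indeed, if $H_j$ killed $\fu$, it would kill $\bar\fu$ and $[\fu,\bar\fu]$, and be central in $\fg_\bc$. So every $a_\alpha$ in (\ref{linear}) is positive, and equality forces $T_\alpha(\phi)=\pm T_\alpha(\phi_0)$ for all $\alpha$, with a common sign. The K\"ahler form of $X$ restricts on $Y$ to a linear combination of the K\"ahler forms of the $Y_\alpha$. Hence $|T(\phi)|=|T(\phi_0)|$, and $\phi$ is maximal. This proves (3).\hfill\rule{.08in}{.08in}

\section{Proof of Theorem \ref{main}}
\label{proof}

Let $\phi:\Gamma\to G$ be rigid, and let $z$ be given by Proposition \ref{multiplier}. The normal subgroup $\Gamma'=\phi^{-1}(G^0)$ has finite index in $\Gamma$. It acts on each simple factor of $\fg$ by inner automorphisms.

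\subsection{Proof of (1)}

As a $\Gamma'$-module, $V_z$ is the orthogonal sum of the modules $V_{z'}$, where $z'$ runs over the nonzero components of $z$ in the simple factors. Each of them is nearly maximal. By Proposition \ref{herm}(1), the corresponding factors are Hermitian of non tube type.

\subsection{Proof of (2)}

Let $\fg$ be simple, and let $L$ be the centralizer of $z$ in $G$. Since $L\cap G^0$ is connected, $L$ has at most $c$ components. By Proposition \ref{herm}(2), $\fl=\br z\oplus\fl'$, where $\fl'$ is semisimple and has no Hermitian factor of non tube type. So statement (1) applies to the image $L'$ of $L$ in $\Aut(\fl')$, and the induced homomorphism $\Gamma\to L'$ is a limit of Zariski dense ones. These lift to homomorphisms $\Gamma\to L$ close to $\phi$, because the map $F$ attached to $\Gamma\to L'$ is the restriction to $(\fl')^{2g}$ of the map $F$ attached to $\phi$.

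We thus obtain $\psi:\Gamma\to L$ with no nonzero invariant vector in $\fl'$, and so close to $\phi$ that $\psi$ is rigid in $G$ and $\deg_\psi V_z=\deg_\phi V_z$. By Lemma \ref{isotropic}, $\psi$ has no nonzero invariant vector in $[z,\fg]$ either. So $\fz(\psi)=\br z$. By Lemma \ref{corank}, $V_z$ is maximal for $\psi$, hence for $\phi$. By Proposition \ref{herm}(3), the restriction of $\phi$ to $\Gamma'$ is maximal.

If some element of $\Gamma$ acted antiholomorphically on $X$, the corresponding deck transformation of $\tilde\Sigma/\Gamma'$ would show that $T(\phi_{|\Gamma'})=-T(\phi_{|\Gamma'})$, which is absurd. So $T(\phi)$ is defined. Both sides of (\ref{MW}) are multiplicative under coverings, thus $\phi$ is maximal.\hfill\rule{.08in}{.08in}

\subsection{The classical groups}
\label{classical}

We deduce Theorem \ref{KP}. The groups occurring there have at most four components, and $2d^2\geq3d+4$ for $d\geq3$. The semisimple ones are simple, except for some real forms of $O(4,\bc)$. The simple factors of these are $\mathfrak{su}(2)$ and $\mathfrak{sl}(2,\br)$, so statement (1) applies to them. In the degenerate case of $O(2,\bc)$, take a cocycle $u$ with nonzero class in $H^1(\Gamma,\fg)$. The homomorphisms $\gamma\mapsto\exp(tu(\gamma))\phi(\gamma)$ then have infinite image for all but countably many $t$.

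Finally, the proof locates the image of a rigid homomorphism. The classical groups of non tube type are connected, so $\phi(\Gamma)$ lies in the connected group $L$. Since $H$ has even eigenvalues on $\fl_\bc$, this group centralizes $\exp(\pi iH)$. In $SU(p,q)$, $p<q$, this element is $-1$ on a subspace of signature $(p,p)$ and $1$ on its orthogonal. In $SO^*(2n)$, $n$ odd, it is $-1$ on a nondegenerate quaternionic hyperplane and $1$ on its orthogonal. Its centralizers are $S(U(p,p)\times U(q-p))$ and $SO^*(2n-2)\times SO(2)$ respectively.

\end{document}
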